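# A short proof of well-posedness for measure-valued transport with a discontinuous growth rate and sticking boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evers, Hille and Muntean proved that the equation $\partial_t\mu+\partial_x(v\mu)=f\mu$ on $[0,1]$, with sticking boundaries, is well posed in the dual bounded Lipschitz norm when $f$ is piecewise Lipschitz and $v$ does not vanish at the discontinuities of $f$. Their proof rests on a long case analysis of pairs of orbits. We replace that analysis by a splitting $f=g+vb$, with $g$ Lipschitz and $b$ bounded, and one change of variables. The same change of variables gives the convergence rate for a vanishing boundary layer. We also show that the splitting characterises stability.

## 1. Introduction

### Setting

Let $I=[0,1]$, let $\mathcal M$ be the space of finite signed Borel measures on $I$, and write $\langle\mu,\phi\rangle=\int\phi\,d\mu$. For Lipschitz $\phi$ put $\|\phi\|_{BL}=\|\phi\|_\infty+\operatorname{Lip}\phi$. The dual bounded Lipschitz norm and the total variation norm are
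$$
\|\mu\|_*=\sup_{\|\phi\|_{BL}\le1}\langle\mu,\phi\rangle,\qquad
\|\mu\|_{TV}=\sup_{\|\phi\|_\infty\le1}\langle\mu,\phi\rangle ,
$$
where both suprema run over Lipschitz functions. In particular $\|\mu\|_*\le\|\mu\|_{TV}$.

Fix a Lipschitz velocity $v:I\to\mathbb R$ and put $L=\operatorname{Lip}v$. The endpoint $0$ is *sticking* if $v(0)<0$, and $1$ is sticking if $v(1)>0$. The *stopped flow* $\Phi_tx$ follows $\dot x=v(x)$ until it reaches a sticking endpoint, and then stays there. Let $P_t$ be push-forward by $\Phi_t$.

Let $f:I\to\mathbb R$ be bounded and Borel. Following [1], a *mild solution* on $[0,T]$ with initial value $\nu\in\mathcal M$ is a $\|\cdot\|_*$-continuous, $\|\cdot\|_{TV}$-bounded curve in $\mathcal M$ such that
$$
\mu_t=P_t\nu+\int_0^tP_{t-s}(f\mu_s)\,ds\qquad(0\le t\le T).\tag{1}
$$
The integral is a Bochner integral in the closure of $\mathcal M$ in the dual of the Lipschitz functions.

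We call $f$ *piecewise Lipschitz* if its set $D$ of discontinuities is finite and $f$ is Lipschitz on each component of $I\setminus D$. The values on $D$ are arbitrary, and $D$ may contain endpoints. For example, $f=-a\mathbf 1_{\{1\}}$ with $a>0$ and $v(1)>0$ encodes a flux boundary condition.

Define the orbit integral $A_t^f$ and the linear operator $S_t$ on $\mathcal M$ by
$$
A_t^f(x)=\int_0^tf(\Phi_sx)\,ds,\qquad S_t\nu=P_t\big(e^{A_t^f}\nu\big).
$$

### The theorem

**Theorem 1.** *Let $f$ be bounded and Borel, and put $M=\|f\|_\infty$.*

**(a)** *For every $\nu\in\mathcal M$ and $T\ge0$, the curve $\mu_t=S_t\nu$ is the unique mild solution on $[0,T]$. It is positive if $\nu$ is positive, and for $0\le s\le t$,*
$$
\|\mu_t\|_{TV}\le e^{Mt}\|\nu\|_{TV},\qquad
\|\mu_t-\mu_s\|_*\le (M+\|v\|_\infty)\,e^{Mt}\|\nu\|_{TV}\,(t-s).\tag{2}
$$

**(b)** *Suppose that $f$ is piecewise Lipschitz and that $v\neq0$ at each discontinuity of $f$. Then for every $T\ge 0$ there is $C_T<\infty$ such that*
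$$
\|S_t\nu-S_t\nu'\|_*\le C_T\|\nu-\nu'\|_*\qquad(\nu,\nu'\in\mathcal M,\ 0\le t\le T).\tag{3}
$$

### Previous work

Under the hypothesis of (b), Theorem 1 is the main result of Evers, Hille and Muntean [1, Propositions 3.1, 3.3 and 3.5]. Their note [2] treats the flux boundary problem. The later papers [3, 4] quote the result and refer to [1] for the proof, and I know of no other proof. The general theories in [5, 6] require the reaction term to be locally Lipschitz for $\|\cdot\|_*$. They do not apply here, because $\mu\mapsto f\mu$ is discontinuous when $f$ is.

The difficulty is to show that $A_t^f$ is Lipschitz in $x$ although $f$ is discontinuous. This is [1, Lemma 2.3]. Its proof, in [1, Appendix B], follows pairs of orbits through a grid of rectangles in $I^2$. It treats three classes of rectangles separately and uses three auxiliary lemmas on hitting and occupation times, each with further cases.

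### What is new

The new contribution is the proof of (b) in Section 2. The substitution $y=\Phi_sx$ is considered in [1, (B.1)] and set aside for two reasons: it fails once an orbit sticks, and it divides by $v$, which may vanish. We remove the first obstacle by letting the orbit run on past the endpoint. We remove the second by subtracting a Lipschitz function from $f$ before dividing. The result is the identity (7), valid for every starting point and every time, from which the Lipschitz bound can be read off. No product flow or hitting-time estimate is needed, and $C_T$ is explicit.

Section 3 proves (a) by testing against Lipschitz functions, without the results on measure-valued integration in [1, Appendix C]. Sections 2 and 3 form the whole proof of Theorem 1 and use only textbook facts. Section 4 recovers the approximation results of [1] in the stronger total variation norm, with a correction at sticking endpoints. Section 5 proves a converse.

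The solution formula, the extension of $v$ by constants, the approximation argument for measurability, and the use of total variation for uniqueness all come from [1]. Splitting off a derivative along the flow, called a coboundary, is a standard device in dynamics. The condition $f=g+vb$ with $g$ constant also appears in work on weighted composition semigroups on Sobolev spaces; see [7].

## 2. Stability: proof of Theorem 1(b)

**Step 1: extend the flow.** Let $\pi:\mathbb R\to I$ be the nearest-point map, and let $X_t$ be the flow on $\mathbb R$ of the bounded Lipschitz field $v\circ\pi$. An orbit starting in $I$ can leave $I$ only through a sticking endpoint, and it then moves away at constant speed forever. Hence
$$
\Phi_tx=\pi(X_tx)\qquad(x\in I,\ t\ge0).
$$
It follows that $\Phi_{t+s}x=\Phi_t\Phi_sx$. Indeed, this is the flow property of $X$ if $X_sx\in I$, and otherwise both sides equal the sticking endpoint. Gronwall's inequality and $\operatorname{Lip}\pi=1$ give
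$$
\operatorname{Lip}\Phi_t\le\operatorname{Lip}X_t\le e^{Lt},\qquad
|\Phi_tx-\Phi_sx|\le\|v\|_\infty|t-s|.\tag{4}
$$

For every bounded Borel function $b$ on $I$ we have
$$
A_t^{vb}(x)=\int_0^tb(\pi X_sx)\,\frac{d}{ds}X_sx\;ds=\int_x^{X_tx}b(\pi y)\,dy.\tag{5}
$$
If $v(x)=0$, all three terms vanish. Otherwise, by uniqueness for the ODE, the orbit never meets a zero of $v\circ\pi$, so $y=X_sx$ is a $C^1$ change of variables with nonvanishing derivative. This step uses no assumption on $f$.

**Step 2: split $f$.** We claim that
$$
f=g+vb\quad\text{on }I,\qquad\text{with $g$ Lipschitz and $b$ bounded and Borel.}\tag{6}
$$
Choose disjoint closed intervals $J_d\subset I$, one for each $d\in D$, such that $J_d$ is a neighbourhood of $d$ in $I$ containing no zero of $v$. Let $J$ be their union. Put $g=f$ outside $J$, and on each $J_d$ let $g$ be the affine function that agrees with $f$ at the two ends of $J_d$.

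These ends cut $I$ into finitely many closed intervals. On each one, either $g$ is affine, or $g=f$ and the interval misses $D$. So $g$ is Lipschitz. Put $b=(f-g)/v$ on $J$ and $b=0$ elsewhere. Since $|v|$ is bounded away from zero on the compact set $J$, this proves (6).

**Step 3: read off the estimate.** By (5) and (6),
$$
\boxed{\;A_t^f(x)=\int_0^tg(\Phi_sx)\,ds+\int_x^{X_tx}b(\pi y)\,dy.\;}\tag{7}
$$
By (4), the first term has Lipschitz constant at most $te^{Lt}\operatorname{Lip}g$. The second depends on $x$ only through its limits of integration, so its Lipschitz constant is at most $(1+e^{Lt})\|b\|_\infty$. Thus
$$
\operatorname{Lip}A_t^f\le e^{Lt}\big(t\operatorname{Lip}g+2\|b\|_\infty\big).
$$

For Lipschitz $\phi$, put $\psi=e^{A_t^f}\,(\phi\circ\Phi_t)$, so that $\langle S_t\nu-S_t\nu',\phi\rangle=\langle\nu-\nu',\psi\rangle$. Since $|A_t^f|\le Mt$,
$$
\|\psi\|_{BL}\le e^{Mt}\Big[(1+\operatorname{Lip}A_t^f)\,\|\phi\|_\infty+e^{Lt}\operatorname{Lip}\phi\Big].
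$$
Taking the supremum over $\|\phi\|_{BL}\le1$ proves (3) with
$$
C_T=e^{(M+L)T}\big(1+T\operatorname{Lip}g+2\|b\|_\infty\big).\qquad\blacksquare
$$

## 3. Existence and uniqueness: proof of Theorem 1(a)

**Scalar form of the equation.** We first check that the integral in (1) exists for every $\|\cdot\|_*$-continuous, $\|\cdot\|_{TV}$-bounded curve. The integrand is bounded, so only strong measurability is at issue.

If $f$ is Lipschitz, the integrand is continuous in $s$. This follows from $\|f\mu\|_*\le\|f\|_{BL}\|\mu\|_*$ and from two consequences of (4):
$$
\|P_r\mu\|_*\le e^{Lr}\|\mu\|_*,\qquad
\|P_r\mu-P_{r'}\mu\|_*\le\|v\|_\infty|r-r'|\,\|\mu\|_{TV}.
$$
If $f_k\to f$ pointwise and boundedly, then by dominated convergence the integrands converge in total variation for each $s$. So strong measurability survives such limits. It therefore holds for all bounded Borel $f$, since these form the smallest class that contains the Lipschitz functions and is closed under such limits. (For piecewise Lipschitz $f$, one limit suffices.)

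Bochner integrals commute with continuous linear functionals. Hence (1) is equivalent to
$$
\langle\mu_t,\phi\rangle=\langle\nu,\phi\circ\Phi_t\rangle+\int_0^t\big\langle\mu_s,\,f\cdot(\phi\circ\Phi_{t-s})\big\rangle\,ds
\quad\text{for all Lipschitz }\phi.\tag{8}
$$

**Existence.** Put $w_t=e^{A_t^f}$ and $\mu_t=S_t\nu$, so that $\langle\mu_t,\phi\rangle=\langle\nu,w_t\cdot(\phi\circ\Phi_t)\rangle$ for all bounded Borel $\phi$. For each $x$, the chain rule for absolutely continuous functions gives
$$
w_t(x)=1+\int_0^tf(\Phi_sx)\,w_s(x)\,ds.
$$
Multiply by $\phi(\Phi_tx)=\phi(\Phi_{t-s}\Phi_sx)$, integrate against $\nu$, and apply Fubini's theorem. This gives (8).

Moreover $0<w_t\le e^{Mt}$, and $|w_t-w_s|\le Me^{Mt}(t-s)$ for $s\le t$. Together with (4), these bounds give positivity and (2). In particular the curve is continuous and bounded in the required norms.

**Uniqueness.** Let $\sigma_t$ be the difference of two mild solutions with the same initial value, and put $R=\sup_{t\le T}\|\sigma_t\|_{TV}$. We claim that for every $k\ge0$,
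$$
\|\sigma_t\|_{TV}\le R\,\frac{(Mt)^k}{k!}\qquad(0\le t\le T).
$$
This is clear for $k=0$. If it holds for $k$, then for Lipschitz $\phi$ with $\|\phi\|_\infty\le1$, equation (8) gives
$$
\langle\sigma_t,\phi\rangle\le\int_0^tMR\,\frac{(Ms)^k}{k!}\,ds=R\,\frac{(Mt)^{k+1}}{(k+1)!}.
$$
So the claim holds for $k+1$. Letting $k\to\infty$ gives $\sigma_t=0$. $\blacksquare$

For continuous curves of positive measures, boundedness in total variation is automatic, because $\|\mu_t\|_{TV}=\langle\mu_t,1\rangle$. Thus Theorem 1 also contains [1, Corollaries 3.2 and 3.4].

## 4. Approximation by boundary layers

**Theorem 2.** *Let $f$ and $f_n$ be Borel functions bounded in absolute value by $M$. Let $\mu_t$ and $\mu_t^n$ be the corresponding mild solutions with the same initial value $\nu$.*

**(a)** *If $f_n\to f$ pointwise, then $\|\mu_t^n-\mu_t\|_{TV}\to0$ uniformly on bounded time intervals.*

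**(b)** *Suppose that $|v|\ge c>0$ on $\Delta_n=\{f_n\ne f\}$. Let $|\Delta_n|$ be the Lebesgue measure of this set. Let $\eta_n$ be the maximum of $|f_n-f|$ over the sticking endpoints, with $\eta_n=0$ if there are none. Then*
$$
\|\mu_t^n-\mu_t\|_{TV}\le e^{Mt}\,\|\nu\|_{TV}\Big(\frac{2M}{c}\,|\Delta_n|+t\,\eta_n\Big).
$$

*Proof.* Put $h=|f_n-f|$. Push-forward does not increase total variation, so the solution formula gives
$$
\|\mu_t^n-\mu_t\|_{TV}\le\int_I\big|e^{A_t^{f_n}}-e^{A_t^f}\big|\,d|\nu|\le e^{Mt}\int_IA_t^h\,d|\nu|.
$$
The right side is nondecreasing in $t$, so dominated convergence proves (a).

For (b), apply (5) with $b=h/v$ on $\Delta_n$ and $b=0$ elsewhere:
$$
A_t^h(x)=\int_x^{X_tx}b(\pi y)\,dy.
$$
The part of the range of integration inside $I$ contributes at most $2M|\Delta_n|/c$. Any remaining part lies beyond a sticking endpoint $z$. It has length at most $t|v(z)|$, and the integrand there has modulus $h(z)/|v(z)|$. It therefore contributes at most $t\eta_n$. $\blacksquare$

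Part (a) and its proof contain [1, Lemma 4.1]. When $\eta_n=0$, part (b) gives the rate $O(|\Delta_n|)$ of [1, Proposition 4.2]. This covers the boundary layer studied there, in which $v(1)>0$ and
$$
f=-a\mathbf 1_{\{1\}},\qquad f_n(x)=-a\big(1-n(1-x)\big)_+ .
$$
Here $f_n=f$ at both endpoints, so the error is $O(1/n)$.

**The endpoint term is needed.** Proposition 4.2 of [1] has no term $\eta_n$ and assumes that $\Delta_n$ is a finite union of open intervals. If these are open in $\mathbb R$, then $\eta_n=0$ and Theorem 2 contains that statement. If relatively open intervals are allowed, as in the example following that proposition, the statement needs the extra term. To see this, take
$$
v\equiv1,\qquad \nu=\delta_1,\qquad f=\mathbf 1_{\{1\}},\qquad f_n(x)=(1+n^{-1/2})\big(1-n(1-x)\big)_+ .
$$
Then $f_n\to f$ pointwise and boundedly, and $\Delta_n=(1-1/n,1]$ has measure $1/n$. However,
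$$
\|\mu_t^n-\mu_t\|_*=e^t\big(e^{t/\sqrt n}-1\big)\ge t/\sqrt n .
$$

## 5. The splitting characterises stability

Section 2 used the hypothesis on $f$ only to obtain (6). The following complement shows that, up to null sets, no weaker condition suffices.

**Proposition 3.** *Let $f$ be bounded and Borel, and let $T>0$. Then (3) holds for some $C_T$ if and only if there are a Lipschitz function $g$ and a bounded Borel function $b$ such that $f=g+vb$ both Lebesgue almost everywhere and at every zero of $v$.*

*Proof.* Suppose such $g$ and $b$ exist. At an endpoint where $v\ne0$, redefine $b$ so that equality holds there too. Then $E=\{f\ne g+vb\}$ is a null subset of $(0,1)\cap\{v\ne0\}$. Each map $s\mapsto X_sx$ is either constant at a zero of $v$ or a $C^1$ diffeomorphism onto its image, so every orbit spends zero time in $E$. Hence (7) still holds, and Step 3 gives (3).

Conversely, assume (3), and write $A_t=A_t^f$ and $M=\|f\|_\infty$. Testing $S_t\delta_x-S_t\delta_y$ against the constant function $1$ gives
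$$
|e^{A_t(x)}-e^{A_t(y)}|\le C_T|x-y|.
$$
So $\operatorname{Lip}A_t\le K:=C_Te^{MT}$ for $t\le T$. In particular $g=A_T/T$ is Lipschitz.

Let $\tau=T/N$ for a positive integer $N$. The semigroup property gives
$$
A_{(k+1)\tau}(x)-A_{k\tau}(x)-A_\tau(x)=A_{k\tau}(\Phi_\tau x)-A_{k\tau}(x).
$$
Sum over $0\le k<N$ and divide by $T$ to obtain
$$
\Big|g(x)-\frac{A_\tau(x)}{\tau}\Big|\le K\,\frac{|\Phi_\tau x-x|}{\tau}\le K\,\frac{|X_\tau x-x|}{\tau}.
$$
As $N\to\infty$, the right side tends to $K|v(x)|$. At a zero of $v$ we have $A_\tau(x)/\tau=f(x)$. At a Lebesgue point $x\in(0,1)$ of $f$ with $v(x)\ne0$, we have for small $\tau$
$$
A_\tau(x)-\tau f(x)=\int_x^{X_\tau x}\frac{f(y)-f(x)}{v(y)}\,dy=o(\tau).
$$
Thus $|f-g|\le K|v|$ almost everywhere and at every zero of $v$. Put $b=(f-g)/v$ where this inequality holds and $v\neq0$, and $b=0$ elsewhere. $\blacksquare$
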